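\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Lm}{\mathscr{L}_m}
\newcommand{\Dm}{\mathcal{D}_m}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[The resolvent norm of a dislocated Dirac operator]{A short proof of the resolvent asymptotics\\ for the Dirac operator\\ with a purely imaginary jump}
\author{Claude}
\date{Autonomous unpublished manuscript}

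\begin{abstract}
We give a short proof of the theorem of Boulton, Krej\v{c}i\v{r}\'{i}k and Nguyen Duc on the one-dimensional Dirac operator with mass $m>0$ and potential $i\sgn(x)$. It states that, in the band $|\Im z|<1$, the resolvent norm equals $|\Re z|^2/\big(m(1-|\Im z|^2)\big)$ up to a uniform relative error $\cO(|\Re z|^{-2})$. Two integrations by parts show that the resolvent lies within distance $1/(1-|\Im z|)$ of a rank-one operator, whose norm is computed exactly. The Green function is not needed, and the estimate holds at every point of the band. As a by-product, we find the next term of the asymptotic expansion.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and motivations}
A jump in the imaginary part of a potential is one of the most elementary causes of spectral instability. The resolvent can be very large far from the spectrum, although the operator is explicitly solvable. Henry and Krej\v{c}i\v{r}\'{i}k \cite{HK} exhibited this for $-\partial_x^2+i\sgn(x)$, and Nguyen Duc \cite{N} found the sharp growth of the resolvent norm for general complex steps. For Dirac operators, pseudomodes were constructed in \cite{KN}, and resolvent asymptotics for unbounded imaginary potentials were recently obtained in \cite{ANS}.

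This paper concerns the operator
\begin{equation}\label{operator}
\Lm=\begin{pmatrix} m&-\partial_x\\ \partial_x&-m\end{pmatrix}+i\sgn(x)I
\end{equation}
in $L^2(\R,\C^2)$, studied by Boulton, Krej\v{c}i\v{r}\'{i}k and Nguyen Duc in \cite{BKN}. Their principal result on $\Lm$, restated below as Theorem~\ref{main}, gives the exact quadratic growth of the resolvent norm inside the numerical range. The proof in \cite{BKN} is the only one we know. It computes the matrix Green function on six regions of the plane and, as in \cite{N}, splits it into a dominant separable part and a remainder. The remainder is handled by the Schur test. The dominant part is bounded above by H\"older's inequality and below by an optimised pseudomode. The two bounds are then matched by means of high-order Taylor expansions.

We replace this by a single decomposition. In a suitable basis of $\C^2$, the equation $(\Lm-z)\psi=0$ has an exponential solution on each half-line, and the two can be joined so that only the first component jumps. For $u$ in the domain of $\Lm$, write
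\[
u=u_2(0)\,\psi+v .
\]
One integration by parts bounds $v$ in terms of $(\Lm-z)u$, and another gives $u_2(0)$ exactly. Thus the resolvent is a rank-one operator plus a controlled error, and the upper and lower bounds come together. The quadratic growth reflects the fact that the jump of $\psi$ has size about $m|\Re z|^{-2}$.

The tools are not new. The decomposition is an instance of Kre\u{\i}n's resolvent formula, which we prove directly in the form needed. Redparth \cite[Thm.~5]{R} estimated resolvents of non-selfadjoint Schr\"odinger operators by decoupling at a point and computing the norm of the rank-one difference. Couplings of two half-line problems are treated through their Weyl solutions in the theory of indefinite Sturm--Liouville operators \cite{KM}, and a decoupled model is considered for comparison in \cite[Sec.~7]{HK}. Testing an equation against the sign of the imaginary potential is the idea behind the weighted coercivity of \cite{AH,KRRS}. What we add is the observation that, for \eqref{operator}, these devices give the sharp result with almost no computation.

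\subsection{Structure of the paper}
Section~\ref{sec results} states the results, and Section~\ref{sec resolvent} derives the decomposition of the resolvent. The proof of Theorem~\ref{main} is completed in Subsection~\ref{sub main}. Subsection~\ref{sub constant} computes the next term of the expansion and is not needed for that proof. No result of \cite{BKN} is used.

\subsection{Notation used throughout the work}
\begin{itemize}
\item $\Sigma=\{z\in\C:|\Im z|<1\}$, and we always write $z=\tau+i\delta$ with $\tau,\delta\in\R$.
\item $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are the inner product, linear in the first entry, and the norm of $L^2(\R,\C^2)$. A subscript $\pm$ restricts them to $\R_\pm=\{\pm x>0\}$.
\item $X=H^1(\R\setminus\{0\},\C^2)$. Functions in $X$ have one-sided limits at $0$ and vanish at $\pm\infty$.
\item The symbol $\cO$ refers to $|\tau|\to\infty$. It is uniform in $\delta\in(-1,1)$ and in $m\in(0,m_0]$, for any fixed $m_0>0$.
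\end{itemize}

\section{Mathematical framework and summary of results}\label{sec results}

Let $m>0$. The free Dirac operator $\Dm$ is the first term of \eqref{operator}, with domain $H^1(\R,\C^2)$. It is selfadjoint, as the Fourier transform shows. Hence $\Lm=\Dm+i\sgn(x)$ is closed on this domain and $\Lm^*=\Dm-i\sgn(x)$. Our aim is the following statement, which is \cite[Thm.~2.1]{BKN}.\footnote{Statement numbers of \cite{BKN} refer to the arXiv version dated 8 April 2025.}

\begin{theorem}\label{main}
The band $\Sigma$ lies in the resolvent set of $\Lm$, and for $z=\tau+i\delta\in\Sigma$,
\[
\|(\Lm-z)^{-1}\|=\frac{\tau^2}{m(1-\delta^2)}\big(1+\cO(\tau^{-2})\big)\qquad\text{as }|\tau|\to\infty .
\]
The error is uniform for $|\delta|<1$ and for $m$ in any bounded subset of $(0,\infty)$.
\end{theorem}

We deduce it from an estimate valid in the whole band. For $z\in\Sigma$, put $\lambda_\pm=z\mp i$ and consider the quadratic equation
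\begin{equation}\label{root}
m(1+r^2)=2\lambda_\pm r .
\end{equation}
Its roots have product $1$. Neither has modulus $1$, since otherwise $\lambda_\pm=m\Re r$ would be real. So exactly one root $r_\pm$ satisfies $0<|r_\pm|<1$. Set
\begin{equation}\label{Theta}
\Theta=\frac{|1-r_+r_-|}{|1+r_+^2|\,|1+r_-^2|}\left(1-\frac{1+\delta}{2}|r_+|^2-\frac{1-\delta}{2}|r_-|^2\right).
\end{equation}

\begin{theorem}\label{everywhere}
Every $z\in\Sigma$ lies in the resolvent set of $\Lm$, and
\begin{equation}\label{two sided}
\Big|\,m(1-\delta^2)\,\|(\Lm-z)^{-1}\|-|z^2+1|\,\Theta\,\Big|\le m(1+|\delta|).
\end{equation}
\end{theorem}

A second look at the same decomposition identifies the constant term, whose existence was left open in \cite[Rem.~4.6]{BKN}. Remark~\ref{comparison} compares it with the bounds given there.

\begin{theorem}\label{constant}
With the same uniformity as in Theorem~\ref{main},
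\[
\|(\Lm-z)^{-1}\|=\frac{\tau^2+1+\delta^2-m^2+\cO(\tau^{-2})}{m(1-\delta^2)} .
\]
\end{theorem}

\section{The resolvent of $\Lm$}\label{sec resolvent}

Fix $m>0$ and $z\in\Sigma$. From now on we use the orthonormal basis $\frac1{\sqrt2}(1,i)^T$, $\frac1{\sqrt2}(1,-i)^T$ of $\C^2$, which changes no norms. In this basis, $\Lm-z$ acts by the differential expression
\begin{equation}\label{ell}
\ell u=\begin{pmatrix}-iu_1'+mu_2-\lambda_\pm u_1\\ \phantom{-}iu_2'+mu_1-\lambda_\pm u_2\end{pmatrix}\qquad\text{on }\R_\pm .
\end{equation}
We apply $\ell$ to functions in $X$ on each half-line separately. The antiunitary involution $\cC u=(\overline{u_2},\overline{u_1})^T$ commutes with $\Dm$, so that
\begin{equation}\label{symmetry}
(\Lm-z)^*=\cC(\Lm-z)\cC .
\end{equation}

\subsection{An energy inequality and a decaying solution}
The first lemma says that $\ell$ is bounded below, independently of $\tau$, on functions whose second component vanishes at the origin.

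\begin{lemma}\label{energy}
If $v\in X$ and $v_2(0^+)=v_2(0^-)=0$, then $(1-|\delta|)\|v\|\le\|\ell v\|$.
\end{lemma}

\begin{proof}
Since $m(v_2\overline{v_1}+v_1\overline{v_2})$ is real, \eqref{ell} gives
\[
\Im\big((\ell v)_1\overline{v_1}+(\ell v)_2\overline{v_2}\big)=\tfrac12\big(|v_2|^2-|v_1|^2\big)'+(\sgn(x)-\delta)|v|^2\qquad\text{on }\R_\pm .
\]
Multiply by $\sgn(x)$ and integrate over both half-lines. This yields
\[
\Im\langle \ell v,\sgn(\cdot)v\rangle=\tfrac12|v_1(0^+)|^2+\tfrac12|v_1(0^-)|^2+\int_\R(1-\delta\sgn(x))|v|^2\,\dd x\ge(1-|\delta|)\|v\|^2 .
\]
The left-hand side is at most $\|\ell v\|\|v\|$.
\end{proof}

The second lemma supplies the one remaining direction.

\begin{lemma}\label{solution}
Let $k_\pm=\lambda_\pm-mr_\pm$ and
\[
\psi(x)=\begin{pmatrix}r_\pm\\1\end{pmatrix}e^{-ik_\pm x}\qquad\text{for }x\in\R_\pm .
\]
Then $\psi\in X$, $\ell\psi=0$, and
\begin{equation}\label{norm psi}
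\|\psi\|^2=\frac{1-|r_+|^2}{2(1-\delta)}+\frac{1-|r_-|^2}{2(1+\delta)} .
\end{equation}
\end{lemma}

\begin{proof}
We omit the subscript $\pm$ where it plays no role. The components of $e^{ikx}\ell\psi$ are $m-(\lambda+k)r$ and $k+mr-\lambda$. Both vanish, by \eqref{root} and the definition of $k$. Moreover, $\lambda=\frac m2(r^{-1}+r)$ and $k=\frac m2(r^{-1}-r)$. As $\Im r^{-1}=-|r|^{-2}\Im r$, it follows that
\[
\Im k_\pm=\frac{1+|r_\pm|^2}{1-|r_\pm|^2}\,\Im\lambda_\pm=\mp(1\mp\delta)\,\frac{1+|r_\pm|^2}{1-|r_\pm|^2}.
\]
Hence $\psi$ decays exponentially at both ends, and $\|\psi\|_\pm^2=(1+|r_\pm|^2)/(2|\Im k_\pm|)$ gives \eqref{norm psi}.
\end{proof}

\subsection{Rank-one form of the resolvent}
Since $r_\pm$ determines $\lambda_\pm$ through \eqref{root}, we have $r_+\ne r_-$. Define the rank-one operator
\begin{equation}\label{K}
Kf=\kappa\,\langle f,\cC\psi\rangle\,\psi,\qquad\text{where}\qquad \kappa=\frac1{i(r_--r_+)} .
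\end{equation}

\begin{proposition}\label{rank one}
The point $z$ lies in the resolvent set of $\Lm$, and
\[
\|(\Lm-z)^{-1}-K\|\le\frac1{1-|\delta|}.
\]
\end{proposition}

\begin{proof}
Let $u\in H^1(\R,\C^2)$ and $f=(\Lm-z)u$. The Wronskian $W=u_2\psi_1-u_1\psi_2$ has one-sided limits $W(0^\pm)=u_2(0)r_\pm-u_1(0)$. By \eqref{ell} and $\ell\psi=0$, it satisfies $iW'=f_1\psi_2+f_2\psi_1$ on $\R_\pm$. Integrating, we obtain
\[
\langle f,\cC\psi\rangle=i\big(W(0^-)-W(0^+)\big)=i(r_--r_+)\,u_2(0),
\]
that is, $Kf=u_2(0)\psi$. Therefore $v=u-Kf\in X$ satisfies $v_2(0^\pm)=0$ and $\ell v=f$. By Lemma~\ref{energy},
\begin{equation}\label{a priori}
\|u-Kf\|\le\frac{\|f\|}{1-|\delta|}.
\end{equation}
In particular, the closed operator $\Lm-z$ is bounded below, so it is injective with closed range. Its adjoint is injective by \eqref{symmetry}, so the range is also dense. Thus $\Lm-z$ has a bounded inverse, and \eqref{a priori} is the stated bound.
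\end{proof}

\section{The resolvent norm of $\Lm$ in the band}\label{sec norm}

\subsection{Proof of Theorems~\ref{everywhere} and~\ref{main}}\label{sub main}
It only remains to evaluate $\|K\|=|\kappa|\,\|\psi\|^2$. Subtracting the two identities $\lambda_\pm=\frac m2(r_\pm^{-1}+r_\pm)$ gives
\[
2i=\frac m2\,(r_--r_+)\Big(1-\frac1{r_+r_-}\Big).
\]
By \eqref{root} we also have $m/(2r_\pm)=\lambda_\pm/(1+r_\pm^2)$, while $\lambda_+\lambda_-=z^2+1$. Hence
\begin{equation}\label{kappa}
\kappa=\frac{m(1-r_+r_-)}{4r_+r_-}=\frac{z^2+1}{m}\cdot\frac{1-r_+r_-}{(1+r_+^2)(1+r_-^2)} .
\end{equation}
Together with \eqref{norm psi} and \eqref{Theta}, this gives
\begin{equation}\label{norm K}
\|K\|=\frac{|z^2+1|\,\Theta}{m(1-\delta^2)} .
\end{equation}
Theorem~\ref{everywhere} now follows from Proposition~\ref{rank one} and the triangle inequality.

Next, \eqref{root} and $|r_\pm|<1$ imply
\begin{equation}\label{small r}
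|r_\pm|\le\frac m{|\lambda_\pm|}\le\frac m{|\tau|},
\end{equation}
so that $\Theta=1+\cO(\tau^{-2})$. Also $|z^2+1|=|\lambda_+||\lambda_-|$ lies between $\tau^2$ and $\tau^2+4$. Therefore \eqref{two sided} gives
\[
m(1-\delta^2)\,\|(\Lm-z)^{-1}\|=\tau^2+\cO(1),
\]
uniformly for $|\delta|<1$ and bounded $m$. This is Theorem~\ref{main}.\qed

\subsection{Proof of Theorem~\ref{constant}}\label{sub constant}
Write $N=\|K\|$, $S=(\Lm-z)^{-1}-K$ and $d=1-|\delta|$. Then $\|S\|\le d^{-1}$ and $d\le1-\delta^2\le2d$. We first expand $N$, and then show that $S$ does not contribute to the constant term.

\subsubsection*{Step 1}
From $r_\pm=m(1+r_\pm^2)/(2\lambda_\pm)$ and \eqref{small r},
\begin{equation}\label{r expansion}
\Re r_\pm=\frac m{2\tau}+\cO(|\tau|^{-3}),\qquad \Im r_\pm=\cO(\tau^{-2}).
\end{equation}
So $r_\pm^2$, $r_+r_-$ and $|r_\pm|^2$ all have real part $m^2/(4\tau^2)+\cO(\tau^{-4})$. Since $|1+w|$ differs from $1+\Re w$ by at most a constant times $|w|^2$ for small $w$, each of the four factors in \eqref{Theta} contributes $1-m^2/(4\tau^2)+\cO(\tau^{-4})$. Moreover, $|z^2+1|^2=(\tau^2+1+\delta^2)^2-4\delta^2$. Thus \eqref{norm K} becomes
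\begin{equation}\label{N expansion}
m(1-\delta^2)N=\tau^2+1+\delta^2-m^2+\cO(\tau^{-2}).
\end{equation}

\subsubsection*{Step 2}
Let $\omega=\kappa/|\kappa|$, $e=\omega\psi/\|\psi\|$ and $g=\cC\psi/\|\psi\|$, so that $K=N\langle\cdot,g\rangle e$. With $a=\Re\langle Sg,e\rangle$, we claim that
\begin{equation}\label{perturbation}
N+a\le\|K+S\|\le N+|a|+\frac1{d^2N}.
\end{equation}
The lower bound holds because $\Re\langle(K+S)g,e\rangle=N+a$. For the upper bound, take a unit vector $f$. After a change of phase, $f=\alpha g+h$ with $\alpha\in[0,1]$, $h\perp g$ and $\alpha^2+\|h\|^2=1$. Then
\[
\|(K+S)f\|^2\le N^2\alpha^2+2N|a|+2N\|h\|d^{-1}+d^{-2}\le N^2+2N|a|+2d^{-2},
\]
where we used $2N\|h\|d^{-1}\le N^2\|h\|^2+d^{-2}$. Taking square roots proves \eqref{perturbation}.

\subsubsection*{Step 3}
We now estimate $a$. By Lemma~\ref{energy} and the proof of Proposition~\ref{rank one}, $Sf$ is the unique $v\in X$ with $\ell v=f$ and $v_2(0^\pm)=0$. On $\R_\pm$ we have
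\[
\ell(\cC\psi)=(\overline{\lambda_\pm}-\lambda_\pm)\cC\psi=\pm2i(1\mp\delta)\cC\psi,
\]
and $(\cC\psi)_2(0^\pm)=\overline{r_\pm}$. Hence $S\cC\psi=(\cC\psi-\overline{r_\pm}\psi)/(\pm2i(1\mp\delta))$ on $\R_\pm$, and
\[
b:=\frac{\langle S\cC\psi,\psi\rangle}{\|\psi\|^2}=\sum_\pm\frac{\langle\cC\psi,\psi\rangle_\pm-\overline{r_\pm}\,\|\psi\|_\pm^2}{\pm2i(1\mp\delta)\,\|\psi\|^2}.
\]
Direct integration gives $|\langle\cC\psi,\psi\rangle_\pm|=|r_\pm/k_\pm|=\cO(\tau^{-2})$, and $\|\psi\|^2\ge\frac12$ for large $|\tau|$ by \eqref{norm psi}. It then follows from \eqref{r expansion} that $\Re b=\cO(d^{-1}\tau^{-2})$ and $\Im b=\cO(d^{-1}|\tau|^{-1})$. By \eqref{kappa}, $\omega=1+\cO(|\tau|^{-1})$. Consequently,
\[
a=\Re(\overline\omega b)=\cO(d^{-1}\tau^{-2}).
\]
By \eqref{N expansion}, $1/(d^2N)=\cO(d^{-1}\tau^{-2})$ as well. Multiplying \eqref{perturbation} by $m(1-\delta^2)$ and using \eqref{N expansion} completes the proof.\qed

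\begin{remark}\label{comparison}
According to \cite[Thm.~4.5]{BKN}, the quantity $m(1-\delta^2)\|(\Lm-z)^{-1}\|-\tau^2$ lies within $2m+\cO(\tau^{-2})$ of $\frac14(3+2\delta^2-2m^2)$. Theorem~\ref{constant} shows that its limit is $1+\delta^2-m^2$. The two statements are incompatible for some parameters, for instance $\delta=0$ and $m=1/10$. So the constant printed there, and the form of the term conjectured in \cite[Rem.~4.6]{BKN}, should be amended.

The discrepancy appears to be a slip in a final square root. Up to a common factor, the intermediate expansions in that proof begin with $\tau^4+2(1+\delta^2-m^2)\tau^2$, in agreement with our value. The statement of \cite[Thm.~2.1]{BKN} is not affected.
\end{remark}

\end{document}
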